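\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \Q {{\bf Q}}
\def \RP {{\bf RP}}
\def \bS {{\bf S}}
\def \bn {{\bf n}}
\def \bm {{\bf m}}
\def \bk {{\bf k}}
\def \bo {{\bf 0}}
\def \cD {\mathcal D}
\def \Ind {{\rm Ind}}
\def \ep {\epsilon}

\begin{document}

\title{Infinite-step nilfactors, independence and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Dong, Donoso, Maass, Shao and Ye says that the map from a
minimal system onto its maximal $\infty$-step nilfactor is almost
one-to-one, provided that no two distinct points admit arbitrarily long
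finite IP-independence sets. In this article the theorem is derived from
two elementary lemmas on open sets and the Baire category theorem, with no
enveloping semigroup and no auxiliary extension. The same two lemmas,
combined with the continuity of dual functions on nilsystems, give a short
proof of the theorem of Qiu and Yu that such a system is uniquely ergodic
and that the map is one-to-one almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the structure theorem for minimal systems
without nontrivial $\Ind_{fip}$-pairs. We begin with the history of the
theorem and its known proofs, and then describe what is done here.

\subsection{Motivations}

Several classes of dynamical systems can be defined by forbidding a certain
kind of independence set \cite{KL}. For minimal systems such a restriction
tends to force a rigid structure. For instance, minimal null systems and
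minimal tame systems are almost one-to-one over a group rotation
\cite{HLSY,KL,G}.

Dong, Donoso, Maass, Shao and Ye \cite{DDMSY} treated the
$\Ind_{fip}$-pairs of Huang, Li and Ye, for which the independence sets are
long finite IP-sets. They proved that if a minimal system $(X,T)$ has no
nontrivial pair of this kind, then the map $\pi$ onto its maximal
$\infty$-step nilfactor $X/\RP^{[\infty]}$ is almost one-to-one
\cite[Theorem 4.5]{DDMSY}.

Their proof has two halves. In the first, a nontrivial pair in
$\RP^{[\infty]}$ is shown to be an $\Ind_{fip}$-pair if its orbit closure
projects semi-openly onto $X$. The second half produces pairs with this
property. Minimal idempotents show that $\pi$ is proximal, Veech's shadow
diagram \cite{V} lifts $\pi$ to an open proximal extension, and a theorem
of van der Woude \cite{W} shows that the lift is weakly mixing. The first
half is applied to a transitive pair of the lift, and the conclusion is
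carried back to $X$.

\medskip

Later work has strengthened the theorem and its ingredients. Qiu \cite{Q}
obtained a version of finite order, using the algebraic description of
cubes in nilsystems. Cai and Shao \cite{CS} proved that nilfactors are
topological characteristic factors along cubes after passing to proximal
extensions, and almost one-to-one extensions suffice by \cite{AD,A}. The
closest work to ours, besides \cite{DDMSY}, is that of Qiu and Yu
\cite{QY}. They showed that, for a set of points which is residual and has
full measure, every configuration in the fibre of $\pi$ is a dynamical
parallelepiped. This recovers the theorem and settles the conjecture on
unique ergodicity made in \cite{DDMSY}. Their proof relies on a recurrence
theorem of Bergelson and McCutcheon and on a long analysis of the Host--Kra
cubic measures.

\subsection{Main results of the paper}

We reprove the structure theorem (Theorem \ref{main}) and the resulting
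characterization of $\infty$-step nilsystems among minimal distal systems
(Corollary \ref{distal}). The point is that the whole second half of the
original proof can be dropped. One should not follow the orbit of a single
pair. It is enough that every point of some nonempty open set $W$ be
$\RP^{[\infty]}$-related to \emph{some} point of an open set $V$, for then
the vertices of a parallelepiped can be moved from $W$ to $V$ one at a
time. If $\pi$ is not almost one-to-one, the Baire category theorem
provides such open sets at once.

Two combinatorial devices are taken from \cite{DDMSY}: storing all patterns
in one large cube (Lemma 4.1 there), and adding the edge vectors of two
parallelepipeds (Lemma 4.2 there). Both are proved below in the form we
need, and no result of \cite{DDMSY} is assumed. The only dynamical result
quoted in the proof is the description of $\RP^{[d]}$ by Shao and Ye
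\cite{SY}, which the original proof also uses and which is needed to define
the nilfactor. The Appendix shows that, apart from that definition, even
this result can be replaced by the classical finite unions theorem.

Finally, we show that the meagre set discarded in the proof is null for
every invariant measure. This gives the unique ergodicity proved in
\cite{QY}, and with it the measure-theoretic isomorphism of
\cite[Theorem 6.4]{DDMSY} (Theorem \ref{regular}). Only this last part uses
ergodic theory.

\subsection{Organization of the paper}

Section \ref{section-pre} fixes the notation. Section \ref{section-ind}
contains the proof of the structure theorem. Invariant measures are treated
in Section \ref{section-measure}, and the argument with finite unions is in
the Appendix. Neither of these is needed for Section \ref{section-ind}.

\section{Preliminaries}\label{section-pre}

\subsection{Topological dynamical systems}

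A {\em system} $(X,T)$ consists of a compact metric space $(X,\rho)$ and a
homeomorphism $T$ of $X$. It is {\em minimal} if all orbits are dense, and
{\em distal} if $\inf_{n\in\Z}\rho(T^nx,T^ny)>0$ for all $x\neq y$. A
{\em factor map} is a continuous equivariant surjection. A factor map
$\pi:X\to Y$ is {\em almost one-to-one} if $\pi^{-1}(\pi(x))=\{x\}$ for all
$x$ in a dense $G_\delta$ subset of $X$.

\subsection{Independence}

Let $U_0,U_1\subset X$. A finite set $F\subset\Z$ is an {\em independence
set} for $(U_0,U_1)$ if $\bigcap_{j\in F}T^{-j}U_{s(j)}\neq\emptyset$ for
every $s:F\to\{0,1\}$. Subsets and translates of independence sets are
independence sets. A {\em finite IP-set of length $d$} is the set of all
nonempty subset sums of $d$ distinct positive integers.

\begin{de}
We call $(U_0,U_1)$ {\em IP-independent} if its independence sets include
finite IP-sets of every length. A pair $(x,y)$ of points is an
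{\em $\Ind_{fip}$-pair} if $(U_0,U_1)$ is IP-independent whenever $U_0$ is
a neighborhood of $x$ and $U_1$ is a neighborhood of $y$. It is
{\em nontrivial} if $x\neq y$.
\end{de}

\subsection{Parallelepipeds}\label{cubes}

For $\bn\in\Z^d$ and $\ep\in\{0,1\}^d$ put $\bn\cdot\ep=\sum_i n_i\ep_i$.
As in \cite{HKM}, $\Q^{[d]}\subset X^{2^d}$ is the closure of the set of
all $(T^{\bn\cdot\ep}z)_{\ep\in\{0,1\}^d}$ with $z\in X$ and $\bn\in\Z^d$.
The coordinate $\ep=\bo$ is written first.

We say that a family $(U_\ep)_{\ep\in\{0,1\}^d}$ of open sets is
{\em realized} if
$$\bigcap_{\ep\in\{0,1\}^d}T^{-\bn\cdot\ep}U_\ep\neq\emptyset
\quad\text{for some }\bn\in\Z^d.$$
Replacing $z$ by $T^{n_i}z$ and $n_i$ by $-n_i$ permutes the points
$T^{\bn\cdot\ep}z$ by the reflection $\ep_i\mapsto1-\ep_i$. So reflections
take realized families to realized families. Any vertex can be moved to
$\bo$ by reflections.

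Put
$$\bS^{[d]}=\{(x,y):(y,x,\ldots,x)\in\Q^{[d]}\},\qquad
\bS^{[\infty]}=\bigcap_{d\ge1}\bS^{[d]}.$$
These relations are closed and $T\times T$-invariant, and they decrease
with $d$. Explicitly, $(x,y)\in\bS^{[d]}$ means that for all neighborhoods
$W$ of $x$ and $V$ of $y$ there are $y'\in V$ and $\bm\in\Z^d$ with
\begin{equation}\label{corner}
T^{\bm\cdot\ep}y'\in W\quad\text{for all }\ep\neq\bo.
\end{equation}

\subsection{Regionally proximal relations and nilfactors}

A pair $(x,y)$ belongs to $\RP^{[d]}$ if for every $\delta>0$ there are
$x',y'\in X$ and $\bn\in\Z^d$ with $\rho(x,x')<\delta$,
$\rho(y,y')<\delta$ and
$\rho(T^{\bn\cdot\ep}x',T^{\bn\cdot\ep}y')<\delta$ for all $\ep\neq\bo$.
Put $\RP^{[\infty]}=\bigcap_{d\ge1}\RP^{[d]}$.

\begin{thm}[\cite{SY}; \cite{HKM} in the distal case]\label{SY}
If $(X,T)$ is minimal and $d\ge1$, then $\RP^{[d]}$ is a closed invariant
equivalence relation and $\RP^{[d]}=\bS^{[d+1]}$. In particular,
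$\RP^{[\infty]}=\bS^{[\infty]}$.
\end{thm}

The {\em maximal $\infty$-step nilfactor} of a minimal system is
$X_\infty=X/\RP^{[\infty]}$, and $\pi:X\to X_\infty$ denotes the quotient
map. The system is an {\em $\infty$-step nilsystem} if $\RP^{[\infty]}$ is
the diagonal.

\section{The structure theorem}\label{section-ind}

\subsection{A criterion for IP-independence}

In this subsection $(X,T)$ is an arbitrary system. The first lemma passes
from parallelepipeds to independence sets.

\begin{lem}\label{patterns}
Let $U_0,U_1$ be disjoint open sets. Suppose that, for every $d\ge2$, every
family indexed by $\{0,1\}^d$ with entries in $\{U_0,U_1\}$ is realized.
Then $(U_0,U_1)$ is IP-independent.
\end{lem}

\begin{proof}
Fix $d$. The pairs $(\ep,s)$ with $\ep\in\{0,1\}^d$ and
$s:\{0,1\}^d\to\{0,1\}$ are the vertices of a cube of dimension $d+2^d$.
Place $U_{s(\ep)}$ at the vertex $(\ep,s)$. This family is realized, so
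there are $z\in X$, $\bn\in\Z^d$ and $\bk\in\Z^{2^d}$ with
$$T^{\bn\cdot\ep}(T^{\bk\cdot s}z)\in U_{s(\ep)}
\quad\text{for all $\ep$ and $s$}.$$
Hence $E=\{\bn\cdot\ep:\ep\in\{0,1\}^d\}$ is an independence set, and it
has $2^d$ elements because $U_0\cap U_1=\emptyset$. Its translate
$E-\min E$ consists of the subset sums of $|n_1|,\ldots,|n_d|$. These $d$
numbers are therefore distinct and positive, and the finite IP-set they
generate is an independence set.
\end{proof}

The second lemma moves one vertex.

\begin{lem}\label{move}
Let $(U_\ep)_{\ep\in\{0,1\}^d}$ be a realized family, $\eta$ a vertex and
$V$ an open set. Suppose that for each $x\in U_\eta$ there is $y\in V$ with
$(x,y)\in\bS^{[d]}$. Then the family is still realized when its entry at
$\eta$ is replaced by $V$.
\end{lem}

\begin{proof}
After reflections, $\eta=\bo$. Choose $\bn$ such that the open set
$W=\bigcap_\ep T^{-\bn\cdot\ep}U_\ep$ is nonempty. Take
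$x\in W\subset U_\bo$, then $y\in V$ with $(x,y)\in\bS^{[d]}$, and then
$y'\in V$ and $\bm$ as in \eqref{corner}. For $\ep\neq\bo$,
$$T^{(\bn+\bm)\cdot\ep}y'\in T^{\bn\cdot\ep}W\subset U_\ep.$$
So $y'$ and $\bn+\bm$ realize the new family.
\end{proof}

For open sets $U_0,U_1$ put
$$M(U_0,U_1)=\{x\in U_0:(x,y)\in\bS^{[\infty]}\text{ for some }y\in U_1\}.$$
This set is $\sigma$-compact, since it is a projection of
$\bS^{[\infty]}\cap(U_0\times U_1)$. Fix a countable base of $X$, and let
\begin{equation}\label{X0}
X_0=X\setminus\bigcup M(U_0,U_1),
\end{equation}
where the union is over the pairs of disjoint basic open sets which are
{\em not} IP-independent.

\begin{prop}\label{generic}
The set $X_0$ is a dense $G_\delta$. If $x\in X_0$, $y\neq x$ and
$(x,y)\in\bS^{[\infty]}$, then $(x,y)$ is an $\Ind_{fip}$-pair.
\end{prop}

\begin{proof}
Suppose that one of the sets $M(U_0,U_1)$ in \eqref{X0} contains a nonempty
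open set $W$. In any dimension, the family with all entries equal to $W$ is
realized, with $\bn=\bo$. By Lemma \ref{move} we may replace any chosen
entries by $U_1$, one after another, and we may then enlarge the remaining
entries to $U_0$. By Lemma \ref{patterns}, $(U_0,U_1)$ is IP-independent, a
contradiction. So the sets removed in \eqref{X0} are $\sigma$-compact with
empty interior, and $X_0$ is a dense $G_\delta$ by the Baire category
theorem.

Now let $x,y$ be as in the statement, and let $U_0\ni x$ and $U_1\ni y$ be
disjoint basic open sets. Then $x\in X_0\cap M(U_0,U_1)$, so $(U_0,U_1)$ is
IP-independent.
\end{proof}

\subsection{Minimal systems with only trivial $\Ind_{fip}$-pairs}

We can now prove \cite[Theorem 4.5]{DDMSY}.

\begin{thm}\label{main}
If a minimal system $(X,T)$ has no nontrivial $\Ind_{fip}$-pair, then the
factor map $\pi:X\to X_\infty$ onto its maximal $\infty$-step nilfactor is
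almost one-to-one.
\end{thm}

\begin{proof}
Let $x\in X_0$ and $\pi(y)=\pi(x)$. Then $(x,y)\in\bS^{[\infty]}$ by
Theorem \ref{SY}, so $y=x$ by Proposition \ref{generic}.
\end{proof}

\begin{cor}\label{distal}
For a minimal distal system $(X,T)$, the relation $\RP^{[\infty]}$ is the
diagonal if and only if every $\Ind_{fip}$-pair is trivial.
\end{cor}

\begin{proof}
Suppose that every $\Ind_{fip}$-pair is trivial, and let $\pi(x)=\pi(y)$.
By Theorem \ref{main} some fibre of $\pi$ is a single point $x_0$. Choose
$k_j$ with $T^{k_j}x\to x_0$. Every limit point of $T^{k_j}y$ lies in that
fibre, so $T^{k_j}y\to x_0$ too. Distality gives $x=y$.

For the converse we check that any $\Ind_{fip}$-pair $(x,y)$ lies in
$\RP^{[d]}$ for all $d$. Let $U_0,U_1$ be the open balls of radius
$\delta/2$ about $x,y$, and let $p_1<\cdots<p_{d+2}$ generate a finite
IP-set $F$ which is an independence set for them. Take $z$ with
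$T^{p_1}z\in U_1$ and $T^jz\in U_0$ for all $j\in F\setminus\{p_1\}$. Then
$x'=T^{p_2}z$, $y'=T^{p_1}z$ and $\bn=(p_3,\ldots,p_{d+2})$ are as in the
definition of $\RP^{[d]}$.
\end{proof}

\begin{rem}
Proposition \ref{generic} would be false with $X$ in place of $X_0$. As
observed in \cite[Section 4.3]{DDMSY}, the nontrivial asymptotic pairs of a
Sturmian system lie in $\RP^{[\infty]}$ and are not $\Ind_{fip}$-pairs.
\end{rem}

\section{Unique ergodicity}\label{section-measure}

In this section we show that, in a minimal system, the set $X_0$ has full
measure. All measures are Borel probability measures.

\subsection{Parallelepipeds in nilfactors}

Let $(X,T)$ be minimal, $d\ge2$ and $Z=X/\RP^{[d-1]}$. By \cite{HKM,SY},
$Z$ is an inverse limit of minimal $(d-1)$-step nilsystems. In particular
it has a unique invariant measure $\lambda$, which is ergodic and has full
support. For a family $f=(f_\ep)_{\ep\in\{0,1\}^d\setminus\{\bo\}}$ of
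Borel functions $Z\to[0,1]$ and a box $I\subset\Z^d$, consider the average
\begin{equation}\label{average}
\frac1{|I|}\sum_{\bn\in I}\ \prod_{\ep\neq\bo}f_\ep\circ T^{\bn\cdot\ep}.
\end{equation}
We use the following known facts.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm\cite[Theorem 1.2]{HK}} As all side lengths of $I$ tend to
infinity, the averages \eqref{average} converge in $L^2(\lambda)$. The
limit $\cD f$ is called the dual function of $f$.
\item {\rm\cite[Theorem 1.3]{HK}} If all $f_\ep$ equal $1_B$, then
$\int_B\cD f\,d\lambda\ge\lambda(B)^{2^d}$.
\item {\rm\cite[Proposition 5.2]{HKM}} If all $f_\ep$ are continuous, then
the averages \eqref{average} over $I=[0,N)^d$ converge uniformly on $Z$.
\end{enumerate}
\end{thm}

It follows that {\em every $\cD f$ agrees almost everywhere with a
continuous function} (compare \cite[Lemma 5.8]{HKM}). Indeed, the
inequality $|\prod f_\ep-\prod g_\ep|\le\sum|f_\ep-g_\ep|$ and the mean
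ergodic theorem give
$$\|\cD f-\cD g\|_{L^\infty(\lambda)}\le
\sum_{\ep\neq\bo}\|f_\ep-g_\ep\|_{L^1(\lambda)}.$$
Take the $g_\ep$ continuous. By (3), $\cD f$ is a limit in
$L^\infty(\lambda)$ of continuous functions, and these converge uniformly
because $\lambda$ has full support.

\begin{lem}\label{boundary}
Let $B\subset Z$ be a Borel set with $\lambda(B)>0$, and let $O_\ep$,
$\ep\in\{0,1\}^d$, be open subsets of $Z$ whose closures contain $B$. Then
the family $(O_\ep)$ is realized.
\end{lem}

\begin{proof}
For a family $A=(A_\ep)_{\ep\in\{0,1\}^d}$ of Borel sets put
$$\Lambda(A)=\lim_{N\to\infty}\frac1{(2N+1)^d}\sum_{\bn\in[-N,N]^d}
\lambda\Big(\bigcap_\ep T^{-\bn\cdot\ep}A_\ep\Big)
=\int_{A_\bo}h\,d\lambda,$$
where $h\ge0$ is the continuous dual function of
$(1_{A_\ep})_{\ep\neq\bo}$. The substitution in Subsection \ref{cubes}
shows that $\Lambda$ is invariant under reflections.

Suppose that $\Lambda(A)>0$ and $A_\eta=B$. We claim that $\Lambda$ stays
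positive when the entry at $\eta$ is replaced by $O_\eta$. We may assume
that $\eta=\bo$. The open set $\{h>0\}$ meets $B$, hence it meets $O_\bo$,
and so $\int_{O_\bo}h\,d\lambda>0$. This proves the claim.

The family with all entries equal to $B$ has $\Lambda>0$ by Theorem
\ref{known}(2). Applying the claim at each vertex in turn, we get
$\Lambda((O_\ep))>0$.
\end{proof}

\subsection{The measure of the exceptional set}

\begin{prop}\label{full}
If $(X,T)$ is minimal, then $\mu(X_0)=1$ for every invariant measure $\mu$.
\end{prop}

\begin{proof}
Let $U_0,U_1$ be disjoint open sets with $\mu(M(U_0,U_1))>0$. We have to
show that they are IP-independent, and we do so by means of Lemma
\ref{patterns}. Fix $d\ge2$ and $s:\{0,1\}^d\to\{0,1\}$. Let
$p:X\to Z=X/\RP^{[d-1]}$ be the quotient map, so that $p_*\mu=\lambda$. By
Theorem \ref{SY}, $p(x)=p(y)$ if and only if $(x,y)\in\bS^{[d]}$. Hence the
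$\sigma$-compact set $B=p(M(U_0,U_1))$ lies in $p(U_0)\cap p(U_1)$, and
$\lambda(B)>0$.

Let $O_i$ be the interior of $p(U_i)$. If $K\subset U_i$ is a closed ball
of positive radius, then by minimality finitely many translates of the
closed set $p(K)$ cover $Z$, so $p(K)$ has nonempty interior. As $K$ can be
arbitrarily small and have any center in $U_i$, we get
$p(U_i)\subset\overline{O_i}$.

By Lemma \ref{boundary} the family $(O_{s(\ep)})$ is realized in $Z$, so
$(p^{-1}O_{s(\ep)})$ is realized in $X$. For each $x\in p^{-1}O_i$ there is
$y\in U_i$ with $p(x)=p(y)$. Lemma \ref{move}, applied at each vertex in
turn, shows that $(U_{s(\ep)})$ is realized.
\end{proof}

The next theorem is the case $k=1$ of the second main theorem of \cite{QY}.
The isomorphism, for each ergodic measure, is \cite[Theorem 6.4]{DDMSY}.

\begin{thm}\label{regular}
A minimal system $(X,T)$ with no nontrivial $\Ind_{fip}$-pair has a unique
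invariant measure $\mu$. Moreover $\pi^{-1}(\pi(x))=\{x\}$ for $\mu$-almost
every $x$, and $\pi$ is a measure-theoretic isomorphism of $(X,\mu,T)$ with
$X_\infty$, equipped with its unique invariant (Haar) measure.
\end{thm}

\begin{proof}
As the inverse limit of the uniquely ergodic systems $X/\RP^{[d]}$, the
system $X_\infty$ has a unique invariant measure $\nu$. By the proof of
Theorem \ref{main}, $\pi^{-1}(\pi(x))=\{x\}$ for all $x\in X_0$. So $\pi$
is a Borel isomorphism of $X_0$ onto the Borel set $\pi(X_0)$. If $\mu$ is
any invariant measure on $X$, then $\pi_*\mu=\nu$, and $\mu(X_0)=1$ by
Proposition \ref{full}. Therefore $\mu(A)=\nu(\pi(A\cap X_0))$ for every
Borel set $A$. This determines $\mu$ and shows that $\pi$ is an
isomorphism.
\end{proof}

\section{Appendix}

Lemmas \ref{patterns} and \ref{move} and Proposition \ref{generic} do not
use Theorem \ref{SY}. The proof of Theorem \ref{main} uses it only through
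the lemma below, which we now prove from the definition of
$\RP^{[\infty]}$.

We need the finite unions theorem of Folkman, Rado and Sanders
\cite[Section 3.4]{GRS}: {\em for all $r,d\in\N$ there is $D\in\N$ such
that, for every coloring of the nonempty subsets of $\{1,\ldots,D\}$ with
$r$ colors, there are pairwise disjoint nonempty subsets
$\alpha_1,\ldots,\alpha_d$ all of whose nonempty unions have the same
color.} The last paragraph of the proof is the usual argument for proximal
pairs, as in \cite[Section 3]{HKM}.

\begin{lem}
Let $(X,T)$ be minimal, and let $x\in X$ be such that
$(x,z)\in\bS^{[\infty]}$ only for $z=x$. Then $(x,y)\in\RP^{[\infty]}$ only
for $y=x$.
\end{lem}

\begin{proof}
Let $(x,y)\in\RP^{[\infty]}$ and $d\in\N$. Partition $X$ into finitely
many, say $r$, sets of diameter less than $1/d$, and take $D$ as above. Let
$x_d,y_d$ and $\bn\in\Z^D$ be given by the definition of $\RP^{[D]}$ with
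$\delta=1/d$. Write $n_\alpha=\sum_{i\in\alpha}n_i$, and color $\alpha$ by
the cell which contains $T^{n_\alpha}x_d$. With the resulting sets
$\alpha_1,\ldots,\alpha_d$, put $\bm=(n_{\alpha_1},\ldots,n_{\alpha_d})$
and $a_d=T^{n_{\alpha_1}}x_d$. For $\ep\neq\bo$, both $T^{\bm\cdot\ep}x_d$
and $T^{\bm\cdot\ep}y_d$ are within $2/d$ of $a_d$. Hence any limit point
$a$ of $(a_d)$ satisfies $(a,x),(a,y)\in\bS^{[\infty]}$.

Choose $k_j$ with $T^{k_j}a\to x$. Since $\bS^{[\infty]}$ is closed and
invariant, each limit point $z$ of $(T^{k_j}x)$ or of $(T^{k_j}y)$
satisfies $(x,z)\in\bS^{[\infty]}$. So both sequences converge to $x$.

Given an open set $W_1\ni x$, we can therefore choose integers
$l_1,l_2,\ldots$ inductively such that $T^{l_i}x,T^{l_i}y\in W_i$, where
$W_{i+1}=W_i\cap T^{-l_i}W_i$ is again an open set containing $x$. Then
$T^{l_{i_1}+\cdots+l_{i_t}}y\in W_{i_1}\subset W_1$ whenever
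$i_1<\cdots<i_t$, by induction on $t$. By \eqref{corner},
$(x,y)\in\bS^{[\infty]}$, and so $y=x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. \'Alvarez, {\em On higher order regionally proximal
relations and topological characteristic factors for group actions},
arXiv:2605.02304.

\bibitem{AD} A. \'Alvarez and S. Donoso, {\em Cube structures of the
universal minimal system, nilsystems and applications}, arXiv:2502.17667.

\bibitem{CS} F. Cai and S. Shao, {\em Topological characteristic factors
along cubes of minimal systems}, arXiv:1809.06737.

\bibitem{DDMSY} P. Dong, S. Donoso, A. Maass, S. Shao and X. Ye,
{\em Infinite-step nilsystems, independence and complexity}, Ergodic Theory
and Dynamical Systems, {\bfseries 33}, (2013), 118--143. Results are
numbered as in arXiv:1105.3584.

\bibitem{G} E. Glasner, {\em The structure of tame minimal dynamical
systems}, Ergodic Theory and Dynamical Systems, {\bfseries 27}, (2007),
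1819--1837.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer,
{\em Ramsey theory}, second edition, Wiley, New York, 1990.

\bibitem{HK} B. Host and B. Kra, {\em Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math., {\bfseries 161}, (2005), 397--488.

\bibitem{HKM} B. Host, B. Kra and A. Maass, {\em Nilsequences and a
structure theorem for topological dynamical systems}, Advances in
Mathematics, {\bfseries 224}, (2010), 103--129.

\bibitem{HLSY} W. Huang, S. Li, S. Shao and X. Ye, {\em Null systems and
sequence entropy pairs}, Ergodic Theory and Dynamical Systems,
{\bfseries 23}, (2003), 1505--1523.

\bibitem{KL} D. Kerr and H. Li, {\em Independence in topological and
$C^*$-dynamics}, Math. Ann., {\bfseries 338}, (2007), 869--926.

\bibitem{Q} J. Qiu, {\em Independence and almost automorphy of higher
order}, arXiv:2101.00076.

\bibitem{QY} J. Qiu and J. Yu, {\em Saturated theorem along cubes for a
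measure and applications}, arXiv:2311.14198.

\bibitem{SY} S. Shao and X. Ye, {\em Regionally proximal relation of order
$d$ is an equivalence one for minimal systems and a combinatorial
consequence}, Advances in Mathematics, {\bfseries 231}, (2012), 1786--1817.

\bibitem{V} W. A. Veech, {\em Point-distal flows}, Amer. J. Math.,
{\bfseries 92}, (1970), 205--242.

\bibitem{W} J. van der Woude, {\em Topological dynamics}, Dissertation,
Vrije Universiteit, Amsterdam, 1982. CWI Tract, {\bfseries 22}.

\end{thebibliography}

\end{document}
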